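\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\co}{co}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[A short proof of uniform stability for Pr\'ekopa--Leindler]
{A short proof of uniform stability\\ for the Pr\'ekopa--Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

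\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Figalli and Ramos that the
Pr\'ekopa--Leindler inequality is stable with an exponent independent of the dimension and
of the interpolation parameter. The previous proofs rely on sharp stability for the
Brunn--Minkowski inequality. Ours assumes no stability theorem. It is based on the
observation that the deficit controls, linearly, how far the level sets are from being
intervals along the lines of any given direction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda\in(0,1)$ and let $f,g,h:\R^n\to\R_+$ be measurable functions such that
\begin{equation}\label{eq:cond}
h(\lambda x+(1-\lambda)y)\ge f(x)^\lambda g(y)^{1-\lambda}\qquad\forall\,x,y\in\R^n.
\end{equation}
The Pr\'ekopa--Leindler inequality states that
\begin{equation}\label{eq:PL}
\int h\ge\Big(\int f\Big)^{\lambda}\Big(\int g\Big)^{1-\lambda}.
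\end{equation}
By a theorem of Dubuc \cite{Dubuc}, equality forces $f$, $g$ and $h$ to be, almost
everywhere, multiples of translates of one log-concave function. For indicator functions,
\eqref{eq:PL} is the multiplicative form of the Brunn--Minkowski inequality.

Stability for the Brunn--Minkowski inequality has a long history. The sharp estimate for
convex sets is due to Figalli, Maggi and Pratelli \cite{FMP}. For measurable sets, Christ
\cite{Christ} proved a qualitative result, and Figalli and Jerison \cite{FJ} a quantitative
one. Sharp exponents were then obtained by van Hintum, Spink and Tiba \cite{HST} for
homothetic sets, and by Figalli, van Hintum and Tiba \cite{FHT-BM,FHT-OT} in general.

For \eqref{eq:PL}, the log-concave case was studied by Ball and B\"or\"oczky \cite{BB} and
by B\"or\"oczky and De \cite{BD}. The first estimate for measurable functions, due to
B\"or\"oczky, Figalli and Ramos \cite{BFR}, has an exponent that depends on $n$ and on
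$\tau=\min(\lambda,1-\lambda)$. Figalli and Ramos \cite{FR} removed both dependences.
Figalli, van Hintum and Tiba \cite{FHT-PL} later reached the optimal exponent $1/2$, and
Machado and Ramos \cite{MR} have recently simplified their proof. For general functions,
each of \cite{FR,FHT-PL,MR} takes sharp Brunn--Minkowski stability for measurable sets as
an input.

Our aim is to prove the main theorem of \cite{FR} directly, without that input.

\begin{theorem}\label{thm:main}
Let $c_0=1/9$ and $\eps>0$. Let $f,g,h:\R^n\to\R_+$ be measurable functions with positive,
finite integrals that satisfy \eqref{eq:cond} and
\begin{equation}\label{eq:almost}
\int h\le(1+\eps)\Big(\int f\Big)^{\lambda}\Big(\int g\Big)^{1-\lambda}.
\end{equation}
Then there are $a>0$, $x_0\in\R^n$ and a log-concave function $\tilde h:\R^n\to\R_+$ such that
\begin{align*}
\int_{\R^n}\big|f(x)-a^{1-\lambda}\tilde h(x-(1-\lambda)x_0)\big|\dd x
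  &\le C_n(\tau)\,\eps^{c_0}\int f,\\
\int_{\R^n}\big|g(x)-a^{-\lambda}\tilde h(x+\lambda x_0)\big|\dd x
  &\le C_n(\tau)\,\eps^{c_0}\int g,\\
\int_{\R^n}\big|h(x)-\tilde h(x)\big|\dd x&\le C_n(\tau)\,\eps^{c_0}\int h .
\end{align*}
\end{theorem}

This is \cite[Theorem~1]{FR} with an explicit $c_0$. (The statement printed there
interchanges $\lambda$ and $1-\lambda$ in the first two lines. Under the convention
\eqref{eq:cond}, the equality cases require the form above.) The case $\eps=0$ is Dubuc's
theorem.

\begin{remark}
The proof rests on one estimate, Proposition~\ref{prop:lines}. On the real line, a pair of
sets that are not intervals satisfies the Brunn--Minkowski inequality with a gain. We apply
\eqref{eq:PL} to the lengths of the one-dimensional sections of the level sets, with this
gain included. The outcome is that, in every direction, these sections are intervals up to
a total error linear in the deficit.

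The rest has two parts. In Part~I we show that $f$ is close to a translate of $g$. The
estimate on lines confines $f$ and $g$ to a ball, and it supplies the Poincar\'e inequality
needed to show that the Brenier map is almost a translation. In Part~II we show that
$\min(f,g)$ is close to its log-concave hull, after a truncation. The same estimate is used
again, in $\R^{n+1}$. There is no induction on the dimension.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Lemma~\ref{lem:freiman} is a weak form of the
continuous Freiman $3k-4$ theorem, proved by Ruzsa's method \cite{Ruzsa} (see also
\cite{deRoton}). One-dimensional stability is applied to sections in \cite{Christ,FJ} as
well. The tail bound \eqref{eq:tail} is of the kind found in \cite{BFR}, although we prove
it by a direct recursion. The transport proof of \eqref{eq:PL} goes back to McCann
\cite{McCann}, and its use for stability to \cite{FMP}; see \cite{FHT-OT} for nearly convex
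sets. The passage to $\min(f,g)$ is taken from \cite{FHT-PL}, and the truncated hypographs
from \cite{BFR,FR}.

Proposition~\ref{prop:hull} is a version of the main theorem of \cite{HST}. The
decomposition into cones, the iterated homotheties and the covering of a boundary layer in
its proof are all ideas of that paper. The argument there starts from the stability
theorems of \cite{Christ,FJ} and builds a fractal family of simplices. Here
Corollary~\ref{cor:lines} replaces both.
\end{remark}

\section{Preliminaries}

\subsection{Notation and classical facts}
Constants $C,c>0$ depend only on the dimension and on $\tau$, and may change from line to
line. We write $a\lesssim b$ for $a\le Cb$. Lebesgue measure is $|\cdot|$, the convex hull
is $\co(\cdot)$, and $\BB_R$ is the open ball of radius $R$ centered at the origin.

A triple $(f,g,h)$ of nonnegative integrable Borel functions is \emph{admissible} if it
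satisfies \eqref{eq:cond}; we allow $h=+\infty$ on a null set. The functions in
Theorem~\ref{thm:main} become admissible after decreasing $f,g$ and increasing $h$ on null
sets.

Besides \eqref{eq:PL} and basic convex analysis and measure theory, we use the following
classical facts.
\begin{itemize}
\item (Brenier \cite{Brenier}.) If $f,g$ are compactly supported probability densities on
$\R^n$, there is a convex $\varphi:\R^n\to\R$ such that $\nabla\varphi$ pushes $f\dd x$
forward to $g\dd x$.
\item (John.) A convex body $K\subset\R^n$ lies in an ellipsoid of volume at most $n^n|K|$.
\item (Minkowski.) If a convex body $K\subset\R^d$ has its centroid at $0$, then $-K\subset dK$.
\item The boundary of a convex polytope can be triangulated without adding vertices.
\end{itemize}

\subsection{Sumsets on the real line}
For a Borel set $E\subset\R$ of finite measure, let
\[
\delta(E)=\inf\{|E\triangle I|: I\text{ is a bounded interval, possibly empty}\}.
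\]
Note that $\delta(E)\le|E|$ and $|\delta(E)-\delta(E')|\le|E\triangle E'|$.

We need Raikov's inequality \cite{Raikov}: compact sets $X,Y\subset\R/\Z$ of positive
measure satisfy
\begin{equation}\label{eq:raikov}
|X+Y|\ge\min(1,|X|+|Y|).
\end{equation}
Here is the standard proof. Suppose that $\theta=|X+Y|<1$. The continuous function
$x\mapsto|X\cap(Y+x)|$ attains its mean value $|X||Y|$ at some $x$. Set $X'=X\cup(Y+x)$ and
$Y'=(X-x)\cap Y$. Then
\[
X'+Y'\subset X+Y,\qquad |X'|+|Y'|=|X|+|Y|,\qquad 0<|Y'|=|X||Y|\le\theta|Y|.
\]
Under iteration, the measure of the second set tends to $0$, while that of the first never
exceeds $\theta$. Hence $|X|+|Y|\le\theta$.

\begin{lemma}\label{lem:freiman}
Let $X,Y\subset\R$ be compact sets of positive measure, let $Z\supset X+Y$ be Borel, and
suppose that $\gamma:=|Z|-|X|-|Y|<\min(|X|,|Y|)$. Then
$\delta(X),\delta(Y),\delta(Z)\le5\gamma$.
\end{lemma}

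\begin{proof}
By symmetry, translation and scaling, we may assume that $\co(X)=[0,b]$ and $\co(Y)=[0,1]$
with $b\le1$. Let $\pi:\R\to\R/\Z$ be the projection. The set $X+Y$ contains $X$ and $X+1$,
which share at most one point and have the same projection. Thus
$|\pi(X+Y)|\le|Z|-|X|$, and \eqref{eq:raikov} gives
\[
\min(1,|X|+|Y|)\le|Y|+\gamma<|X|+|Y|.
\]
It follows that $\delta(Y)\le1-|Y|\le\gamma$. Since $Z\supset Y\cup(b+Y)$, the interval
$I=[0,1+b]$ satisfies $|I\setminus Z|\le2\gamma$. Therefore
$1+b\le|Z|+2\gamma\le|X|+1+3\gamma$, so that $\delta(X)\le b-|X|\le3\gamma$. Finally,
$|Z\triangle I|=|Z|-|I|+2|I\setminus Z|\le5\gamma$.
\end{proof}

The next lemma puts this in a form to which \eqref{eq:PL} can be applied.

\begin{lemma}\label{lem:mult}
There is $\kappa=\kappa(\tau)\in(0,1)$ such that, if $A,B,Z\subset\R$ are Borel sets of
finite measure with $\lambda A+(1-\lambda)B\subset Z$, then
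\[
\big(|A|+\kappa\delta(A)\big)^{\lambda}\big(|B|+\kappa\delta(B)\big)^{1-\lambda}
\le|Z|-\kappa\delta(Z).
\]
\end{lemma}

\begin{proof}
We may assume that $|A|,|B|>0$ and, by inner regularity, that $A$ and $B$ are compact.
Write $|A|^\lambda|B|^{1-\lambda}=(1-\sigma)|Z|$, where $\sigma\in[0,1)$ by \eqref{eq:PL}.
We claim that
\begin{equation}\label{eq:relative}
\delta(E)\lesssim\sigma|E|\qquad\text{for }E=A,B,Z.
\end{equation}
As $\delta(E)\le|E|$, only small $\sigma$ need be considered. From $|A|,|B|\le|Z|/\tau$ and
$|A|^\lambda|B|^{1-\lambda}\ge|Z|/2$ we get $|A|,|B|\ge c|Z|$. Moreover,
$|Z|-\lambda|A|-(1-\lambda)|B|\le\sigma|Z|$ by the arithmetic--geometric mean inequality.
So for small $\sigma$, Lemma~\ref{lem:freiman} applies to $X=\lambda A$ and
$Y=(1-\lambda)B$, and it gives \eqref{eq:relative}.

Now choose $\kappa$ so that $\kappa\delta(E)\le\sigma|E|/2$ for all three sets, and use
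$(1+\sigma/2)(1-\sigma)\le1-\sigma/2$.
\end{proof}

\subsection{Level sets along lines}
Given a nonnegative integrable Borel function $f$ on $\R^n$ and a unit vector $e$, set
\[
E_f(y,t)=\{s\in\R:f(y+se)>t\},\qquad
\Delta_e(f)=\int_0^\infty\!\!\int_{e^\perp}\delta(E_f(y,t))\dd y\dd t .
\]
The integrand is Borel, since rational intervals suffice in the definition of $\delta$.
Replacing $\delta(E_f)$ by $|E_f|$ in the integral gives $\int f$, so $\Delta_e(f)\le\int f$.

\begin{proposition}\label{prop:lines}
Let $(f,g,h)$ be admissible with $\int f=\int g$, and let $\xi=\int h-\int f$. Then
\[
\Delta_e(f)+\Delta_e(g)+\Delta_e(h)\lesssim\xi\qquad\text{for every unit vector }e.
\]
\end{proposition}

\begin{proof}
For $(y,r)\in e^\perp\times\R$ and $t=\exp r$, define
\begin{gather*}
F(y,r)=t\big(|E_f(y,t)|+\kappa\delta(E_f(y,t))\big),\qquad
G(y,r)=t\big(|E_g(y,t)|+\kappa\delta(E_g(y,t))\big),\\
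H(y,r)=t\big(|E_h(y,t)|-\kappa\delta(E_h(y,t))\big).
\end{gather*}
On the null sets where the respective sections have infinite length, put $F=0$, $G=0$ and
$H=+\infty$. By \eqref{eq:cond},
\[
\lambda E_f(y,t)+(1-\lambda)E_g(y',t')\subset
E_h\big(\lambda y+(1-\lambda)y',\,t^\lambda t'^{\,1-\lambda}\big).
\]
Lemma~\ref{lem:mult} therefore shows that $(F,G,H)$ is admissible on $e^\perp\times\R$.
With $M=\int f=\int g$, inequality \eqref{eq:PL} reads
\[
M+\xi-\kappa\Delta_e(h)\ge
\big(M+\kappa\Delta_e(f)\big)^\lambda\big(M+\kappa\Delta_e(g)\big)^{1-\lambda}.
\]
Since $\Delta_e(f),\Delta_e(g)\le M$, and $(1+x)^s\ge1+sx/2$ for $x,s\in[0,1]$, the
right-hand side is at least $M+\frac{\kappa\tau}2(\Delta_e(f)+\Delta_e(g))$.
\end{proof}

\begin{corollary}\label{cor:lines}
Under the same assumptions, the following hold.
\begin{enumerate}
\item[(i)] For all $u\in\R^n$ and $s\in[0,1]$,
\[
\int_{\R^n}\big(\min\{h(x),h(x+u)\}-h(x+su)\big)_+\dd x\lesssim\xi .
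\]
\item[(ii)] Let $t>0$ and $E,V\subset\R^n$, with $E$ Borel. If $h\ge t$ on $E+V$, then
\[
\int_{E+p}(t-h)_+\lesssim\xi\qquad\text{for every }p\in\co(V).
\]
\item[(iii)] If $f\le2$ and $f$ vanishes outside $\BB_R$, then
$\|f(\cdot+u)-f\|_1\lesssim R^{n-1}|u|+\xi$ for all $u\in\R^n$. The same holds for $g$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $E\subset\R$, let $I$ be an interval and let $b\in\R$. If $x,x+b\in E$ and
$x+sb\notin E$, then one of these three points lies in $E\triangle I$. So such $x$ form a
set of measure at most $3\delta(E)$. Similarly, $|E\triangle(E+b)|\le2|b|+2\delta(E)$.
Apply these two bounds to the sections in the direction of $u$, and integrate over $(y,t)$.
This gives (i) and (iii); for the latter, only $|y|<R$ and $t<2$ contribute.

For (ii), let $\omega(p)=\int_{E+p}(t-h)_+$, which vanishes on $V$. If $p$ lies on a segment
$[p_0,p_1]$, then (i) gives $\omega(p)\le\omega(p_0)+\omega(p_1)+C\xi$. By Carath\'eodory's
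theorem, every $p\in\co(V)$ is a convex combination of $n+1$ points of $V$, so $n$
applications of this inequality suffice.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Multiplying the three functions by suitable constants, we assume that
\[
\int f=\int g=1,\qquad\int h\le1+\eps .
\]
We may translate $f$ and $g$ independently, provided that $h$ is translated accordingly. We
may also apply one linear change of variables, with its Jacobian factor, to all three
functions. Finally, we assume that $\eps$ is small in terms of $n$ and $\tau$, since
otherwise $\tilde h=0$ will do. Put $L=\log(1/\eps)$, and write
\[
a\lessapprox b\qquad\text{for}\qquad a\le CL^Cb .
\]

\subsection{Part I: comparing $f$ and $g$}
In this part we show that, after a translation, $\|f-g\|_1\lessapprox\eps^{1/4}$.

\step{Step 1. Heights and tails.}
Integrating \eqref{eq:cond} in $y$ gives $f(x)^\lambda\int g^{1-\lambda}\lesssim1$ for every
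$x$. Hence $f$ is bounded, and by symmetry so is $g$. As
$\int g^{1-\lambda}\ge(\sup g)^{-\lambda}$, we obtain $\sup f\lesssim\sup g$, and likewise
$\sup g\lesssim\sup f$. After a dilation, we may thus assume that
\[
c\le\sup f\le1,\qquad c\le\sup g\le1 .
\]

For $0<t\le1$, let $\Psi_f(t)=\int\min(f/t,1)$, and define $\Psi_g,\Psi_h$ in the same way.
These functions are nonincreasing. We claim that
\begin{equation}\label{eq:tail}
\Psi_f(\eps)+\Psi_g(\eps)+\Psi_h(\eps)\lessapprox1 .
\end{equation}
Fix $x$ with $f(x)\ge\frac12\sup f$. By \eqref{eq:cond},
\[
\min\big\{t^{-(1-\lambda)}h(\lambda x+(1-\lambda)y),1\big\}
\ge c\min\{g(y)/t,1\}^{1-\lambda}\ge c\min\{g(y)/t,1\}.
\]
Integrating in $y$ yields $\Psi_g(t)\lesssim\Psi_h(t^{1-\lambda})$. Together with the
symmetric bound for $f$, this gives
\begin{equation}\label{eq:up}
\Psi_f(t)+\Psi_g(t)\lesssim\Psi_h(t^{1-\tau}).
\end{equation}
On the other hand, H\"older's inequality
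$(p+t)^\lambda(q+t)^{1-\lambda}\ge p^\lambda q^{1-\lambda}+t$ shows that the triple
$((f-t)_+,(g-t)_+,(h-t)_+)$ is admissible. So $\int(h-t)_+$ is at least the smaller of
$\int(f-t)_+$ and $\int(g-t)_+$. Since $t\Psi_h(t)=\int h-\int(h-t)_+$, and similarly for
$f$ and $g$, we deduce that
\[
\Psi_h(t)\le\eps/t+\max\{\Psi_f(t),\Psi_g(t)\}\le1+C\Psi_h(t^{1-\tau})
\qquad\text{for }\eps\le t\le1 .
\]
Start from $t=\eps$ and iterate. After $\lceil\tau^{-1}\log L\rceil$ steps we have
$t\ge1/3$, where $\Psi_h(t)\le6$. Hence $\Psi_h(\eps)\lessapprox1$, and \eqref{eq:tail}
follows from \eqref{eq:up}.

\step{Step 2. Reduction to a ball.}
Let $\eta=L\eps$, $A=\{f>\eta\}$, $B=\{g>\eta\}$ and $\chi=\min(h/\eta,1)$. Write
$\alpha=\int_Af$ and $\beta=\int_Bg$. By \eqref{eq:tail},
\[
1-\alpha\le\eta\Psi_f(\eta)\lessapprox\eps,\qquad1-\beta\lessapprox\eps,\qquad
\int\chi\lessapprox1 .
\]
In particular $|A|,|B|\ge1/2$, because $f,g\le1$. Let $(E,V)$ be either of the pairs
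$((1-\lambda)B,\lambda A)$ and $(\lambda A,(1-\lambda)B)$. Then $h\ge\eta$ on $E+V$, so
Corollary~\ref{cor:lines}(ii) gives
\begin{equation}\label{eq:slide}
\int_{E+p}\chi\ge|E|-\frac{C\eps}{\eta}\ge\frac{|E|}2
\qquad\text{for every }p\in\co(V).
\end{equation}

Take the first pair and integrate \eqref{eq:slide} over $p\in\lambda\co(A)$. By Fubini's
theorem, $|\lambda\co(A)|\le2\int\chi\lessapprox1$. A convex set of finite positive volume is
bounded. So by John's theorem, after a volume-preserving affine change of variables,
$A\subset\BB_R$ with $1\le R\lessapprox1$.

Now take the second pair, and let $y,y'\in B$. The segment $(1-\lambda)[y,y']$ contains at
least $(1-\lambda)|y-y'|/(2R)$ points $p$ spaced $2R$ apart. The corresponding sets
$\lambda A+p$ are disjoint, and by \eqref{eq:slide} the integral of $\chi$ over each of them
is at least $\lambda^n/4$. Hence $|y-y'|\lessapprox1$. After translating $g$ and enlarging
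$R$, we have $A\cup B\subset\BB_R$, still with $R\lessapprox1$.

We now replace $(f,g,h)$ by the admissible triple
$(f\one_A/\alpha,\ g\one_B/\beta,\ h/(\alpha^\lambda\beta^{1-\lambda}))$. This changes each
function by $\lessapprox\eps$ in $L^1$. From now on, therefore,
\begin{equation}\label{eq:reduced}
f,g\le2\cdot\one_{\BB_R},\qquad R\lessapprox1,\qquad\int f=\int g=1,\qquad
\xi:=\int h-1\lessapprox\eps .
\end{equation}

\step{Step 3. The transport map.}
Let $\nabla\varphi$ be the Brenier map from $f$ to $g$. It need not be continuous, so we
parametrize its graph by the intermediate point $z=\lambda x+(1-\lambda)\nabla\varphi(x)$,
following Minty \cite{Minty}. Let $\psi^*$ be the Legendre transform of the
$\lambda$-uniformly convex function $\psi(x)=\frac\lambda2|x|^2+(1-\lambda)\varphi(x)$.
Define $P,Q,v:\R^n\to\R^n$ by
\[
P=\nabla\psi^*,\qquad\lambda P(z)+(1-\lambda)Q(z)=z,\qquad v=Q-P .
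\]
These maps are Lipschitz, and almost everywhere $DP$ is symmetric with
$0\le DP\le\lambda^{-1}I$. Hence $DP$ and $DQ$ are simultaneously diagonalizable, with
eigenvalues $p_i,q_i\in[0,1/\tau]$ such that $\lambda p_i+(1-\lambda)q_i=1$. In particular,
the operator norm $\|Dv\|=\max_i|p_i-q_i|$ is at most $1/\tau$.

Let $m$ be the image of $f\dd x$ under $\nabla\psi$. It is a probability measure on $\BB_R$.
Since $P(\nabla\psi(x))=x$ and $Q(\nabla\psi(x))=\nabla\varphi(x)$, the maps $P$ and $Q$ push
$m$ forward to $f\dd x$ and $g\dd x$. For every compact set $E$, the area formula gives
\[
m(E)\le\int_{P(E)}f\le\int_Ef(P)\det DP,
\]
and similarly for $Q$. Thus $m$ has a density, also denoted by $m$, and almost everywhere
\[
m\le f(P)\det DP\le C,\qquad m\le g(Q)\det DQ .
\]

Next we use the elementary inequality
$p^\lambda q^{1-\lambda}\le\lambda p+(1-\lambda)q-\tau(\sqrt p-\sqrt q)^2$. (For
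$\lambda\le1/2$, it is the weighted arithmetic--geometric mean inequality for $\sqrt{pq}$
and $q$; the other case is symmetric.) It shows that
$p_i^\lambda q_i^{1-\lambda}\le1-\frac{\tau^2}4(p_i-q_i)^2$. Taking the geometric mean of the
two bounds on $m$ and using \eqref{eq:cond}, we get
\[
m\le h\prod_{i=1}^np_i^\lambda q_i^{1-\lambda}\le h\Big(1-\frac{\tau^2}4\|Dv\|^2\Big).
\]
Since $\int m=1$, it follows that $\int h\|Dv\|^2\lesssim\xi$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:Dv}
m\le\min(h,C),\qquad\int h\,\|Dv\|\lessapprox\eps^{1/2}.
\end{equation}

\step{Step 4. The transport map is almost a translation.}
We follow the usual proof of the Poincar\'e inequality on a convex set, with
Corollary~\ref{cor:lines}(i) in place of convexity. Fix $u\in\R^n$. For almost every $z$,
\[
|v(z+u)-v(z)|\le|u|\int_0^1\|Dv(z+su)\|\dd s,\qquad
m(z)m(z+u)\lesssim\min\{h(z),h(z+u)\}.
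\]
By Corollary~\ref{cor:lines}(i), the minimum is at most $h(z+su)$ plus an error of $L^1$ norm
$\lesssim\xi$. As $\|Dv\|\le1/\tau$, this and \eqref{eq:Dv} give
\[
\int|v(z+u)-v(z)|\,m(z)m(z+u)\dd z\lesssim|u|\Big(\int h\,\|Dv\|+\xi\Big)
\lessapprox|u|\,\eps^{1/2}.
\]
The left-hand side vanishes for $|u|\ge2R$. Integrating in $u$, we find that
$\iint|v(z)-v(z')|\,m(z)m(z')\dd z\dd z'\lessapprox\eps^{1/2}$. Hence some $w=v(z')$ satisfies
\[
\int|Q-P-w|\,m\lessapprox\eps^{1/2}.
\]

Let $\zeta$ be a smooth probability density supported in $\BB_r$, with $r=\eps^{1/4}$ and
$\|\nabla\zeta\|_1\lesssim1/r$. We have
\[
f*\zeta(x)-g*\zeta(x+w)=\int\big[\zeta(x-P(z))-\zeta(x+w-Q(z))\big]\,m(z)\dd z,
\]
so this difference has $L^1$ norm $\lesssim r^{-1}\int|Q-P-w|\,m\lessapprox\eps^{1/4}$. By
Corollary~\ref{cor:lines}(iii), $\|f-f*\zeta\|_1$ and $\|g-g*\zeta\|_1$ are also
$\lessapprox\eps^{1/4}$. After translating $g$ by $w$, and $h$ accordingly, we conclude that
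\begin{equation}\label{eq:close}
\|f-g\|_1\lessapprox\eps^{1/4}.
\end{equation}

\subsection{Part II: finding the log-concave function}
Estimate \eqref{eq:close} reduces the problem to the case $f=g$. We first treat this case
for sets.

\step{Step 1. Distance to the convex hull.}

\begin{proposition}\label{prop:hull}
Let $S\subset\R^d$ be a bounded Borel set, and let $Z\supset\lambda S+(1-\lambda)S$ be a
Borel set of finite measure. Then
\[
|S|\,|\co(S)\setminus S|\lesssim|\co(S)|\,|Z\setminus S| .
\]
\end{proposition}

\begin{proof}
We may assume that $|S|>0$. Up to a null set, $\co(S)$ is an increasing union of polytopes
with vertices in $S$. Intersecting $S$ with these and passing to the limit, we may assume
that $K=\co(S)$ is a polytope whose vertices belong to $S$. Place the centroid of $K$ at the
origin, and let $G=K\setminus S$. Note that $S\subset Z$.

\smallskip
\emph{Homothetic copies of $S$ are almost contained in $S$.} Let $T\subset K$ be a convex
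body and $S_T=S\cap T$. The triple $(\one_{S_T},\one_{S_T},\one_{Z\cap T})$ is admissible,
with deficit $\xi_T=|(Z\setminus S)\cap T|$. Fix $p\in\co(S_T)$ and let
$\Phi(x)=(1-\lambda)x+\lambda p$. Corollary~\ref{cor:lines}(ii), with $t=1$,
$E=(1-\lambda)S_T$ and $V=\lambda S_T$, gives $|\Phi(S_T)\setminus(Z\cap T)|\lesssim\xi_T$.
Hence $|\Phi(S_T)\setminus S_T|\lesssim\xi_T$. Since
\[
|\Phi^{j+1}(S_T)\setminus S_T|\le(1-\lambda)^d\,|\Phi^j(S_T)\setminus S_T|
+|\Phi(S_T)\setminus S_T|,
\]
we obtain
\begin{equation}\label{eq:homothety}
\big|\big(\rho S_T+(1-\rho)p\big)\setminus S\big|\lesssim\xi_T
\qquad\text{for all }p\in\co(S_T)\text{ and }\rho=(1-\lambda)^j,\ j\ge1 .
\end{equation}
Fix two such ratios $\rho$ and $\rho'$, depending only on $d$ and $\lambda$, with
\[
(4d)^{d-1}\rho\le\tfrac12,\qquad(d+1)\rho'\le\rho/2 .
\]
Let $K'=(1-\rho/2)K$. We estimate the parts of $G$ inside and outside $K'$ separately.

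\smallskip
\emph{The interior.} Let $y\in S$. Since $-K\subset dK$, we have
$K'-\rho'y\subset(1-\rho')K$. So every point of $K'$ is of the form $\rho'y+(1-\rho')p$ with
$p\in K$, and
\[
|G\cap K'|\le|\{p\in K:\rho'y+(1-\rho')p\notin S\}| .
\]
Integrate over $y\in S$, exchange the integrals, and use \eqref{eq:homothety} with $T=K$:
\begin{equation}\label{eq:interior}
|S|\,|G\cap K'|\le\int_K(\rho')^{-d}\,\big|\big(\rho'S+(1-\rho')p\big)\setminus S\big|\dd p
\lesssim|K|\,|Z\setminus S| .
\end{equation}

\smallskip
\emph{The boundary layer.} Triangulate $\partial K$ without adding vertices. This splits $K$
into simplices $T=\co(0,x_1,\dots,x_d)$ with disjoint interiors and with $x_i\in S$. Fix one
of them, and let $N=\lceil2d/\rho\rceil$. Consider the grid of points
\[
p=\frac1N\sum_{i=1}^dq_ix_i\in\co(S_T),\qquad q_i\in\Z_{\ge0},\quad\sum_{i=1}^dq_i=N .
\]
It has at most $(N+1)^{d-1}\le(4d/\rho)^{d-1}$ elements.

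The simplices $\rho T+(1-\rho)p$ cover $T\setminus K'$. Indeed, a point of $T\setminus K'$ is
of the form $z=\sum\theta_ix_i$ with $\theta_i\ge0$ and $1-\rho/2<\sum\theta_i\le1$. Then
\[
\sum_{i=1}^d\Big\lfloor\frac{N\theta_i}{1-\rho}\Big\rfloor\ge N(1+\rho/2)-d\ge N,
\]
so there is a grid point $p$ with $(1-\rho)q_i/N\le\theta_i$ for all $i$. The coefficients of
$z-(1-\rho)p$ are then nonnegative with sum at most $\rho$, which means that
$z-(1-\rho)p\in\rho T$.

Writing $T=(G\cap T)\cup S_T$ and using \eqref{eq:homothety}, we see that each covering
simplex meets $G$ in measure at most $\rho^d|G\cap T|+C\xi_T$. By the choice of $\rho$,
\[
|(G\cap T)\setminus K'|\le\tfrac12|G\cap T|+C\xi_T .
\]
Summing over $T$ gives $|G\setminus K'|\le\frac12|G|+C|Z\setminus S|$. Therefore
$|G|\le2|G\cap K'|+C|Z\setminus S|$, and \eqref{eq:interior} completes the proof.
\end{proof}

\step{Step 2. Conclusion.}
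Let $k=\min(f,g)$. The triple $(k,k,h)$ is admissible, and $k\le h$. By \eqref{eq:reduced}
and \eqref{eq:close}, we have $k\le2\cdot\one_{\BB_R}$ and
\begin{equation}\label{eq:k}
\|f-k\|_1+\|g-k\|_1+\|h-k\|_1\lessapprox\eps^{1/4}.
\end{equation}
Set $t=\eps^{1/8}$ and consider the truncated hypographs
\[
S=\{(x,r)\in\R^{n+1}:t<e^r<k(x)\},\qquad Z=\{(x,r)\in\R^{n+1}:t<e^r<h(x)\}.
\]
Then $\lambda S+(1-\lambda)S\subset Z$, and
\[
|Z\setminus S|\le\frac1t\int_{Z\setminus S}e^r\le\frac1t\int(h-k)\lessapprox\eps^{1/8},
\qquad
|S|\ge\frac12\int_Se^r\ge\frac12\Big(\int k-t|\BB_R|\Big)\ge\frac14 .
\]
The set $K=\co(S)$ lies in $\BB_R\times(\log t,\log2)$, so $|K|\lessapprox1$.
Proposition~\ref{prop:hull}, with $d=n+1$, now gives $|K\setminus S|\lessapprox\eps^{1/8}$.

Define $\ell(x)=\sup\{e^r:(x,r)\in K\}$, with $\sup\emptyset=0$. This function is log-concave
and vanishes outside $\BB_R$. Vertical contractions toward the hyperplane $\{r=\log t\}$ map
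$S$ into itself, and hence map $K$ into itself. So each nonempty vertical section of $K$ is
an interval with endpoints $\log t$ and $\log\ell(x)$. Consequently
$(\ell-t)_+\ge(k-t)_+$, and
\[
\|\ell-k\|_1\le\int\big[(\ell-t)_+-(k-t)_+\big]+t|\BB_R|
=\int_{K\setminus S}e^r+t|\BB_R|\lessapprox\eps^{1/8}.
\]
In view of \eqref{eq:k}, each of $f,g,h$ is within $CL^C\eps^{1/8}\lesssim\eps^{1/9}$ of
$\ell$ in $L^1$.

It remains to undo the normalizations. Let $f,g,h$ denote the original functions again, and
let $M=(\int f)^\lambda(\int g)^{1-\lambda}\le\int h$. We have found a log-concave function
$\ell$ and points $x_1,y_1\in\R^n$ such that $f/\!\int f$, $g/\!\int g$ and $h/M$ are within
$C\eps^{1/9}$ in $L^1$ of
\[
\ell(\cdot-x_1),\qquad\ell(\cdot-y_1),\qquad\ell(\cdot-\lambda x_1-(1-\lambda)y_1),
\]
respectively. The theorem follows with $\tilde h=M\,\ell(\cdot-\lambda x_1-(1-\lambda)y_1)$,
$a=\int f/\!\int g$ and $x_0=x_1-y_1$. \qed

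\begin{remark}
The proof gives every exponent $c_0<1/8$, with computable constants. It does not reach the
optimal exponent $1/2$ of \cite{FHT-PL,MR}. Apart from logarithms, one square root is lost in
the mollification at the end of Part~I, and another in the truncation at height $t$ in
Part~II. The parameters $n$ and $\tau$ affect only the constants and the powers of $L$,
which is why the exponent is uniform.
\end{remark}

\end{document}
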